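\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\va}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{Aperiodic data and the loss of singular extinction profiles in fast diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin and Xiong found singular extinction profiles for fast diffusion with Marcinkiewicz data that are periodic in $\log|x|$. We prove that if periodicity is replaced by any aperiodic ergodic dependence on $\log|x|$, then generic solutions have no extinction profile. For almost every smooth quasi-periodic datum with $d\ge2$ frequencies, the solution vanishes like $\exp(-(T-t)^{-(d-1)/2+o(1)})$, and in the case of the Yamabe flow all its nonzero limits at the separable rate are round spheres. The round sphere is also the profile of the Yamabe flow for an open dense set of data in the Marcinkiewicz space.
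\end{abstract}

\section{Introduction}

Let $n\ge3$ and $0<m<\frac{n-2}{n}$. Our subject is the extinction of solutions of
\begin{equation}\label{fde}
u_t=\Delta u^m\quad\mbox{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=u_0\ge0,
\end{equation}
understood in the sense of Herrero-Pierre \cite{HP}. Put
\[
\sigma=\frac2{1-m}\in(2,n),\qquad q=\frac n\sigma,\qquad m_s=\frac{n-2}{n+2}.
\]
Let $\M$ be the cone of non-negative functions in the Marcinkiewicz space with norm $\|f\|=\sup_{0<|E|<\infty}|E|^{1/q-1}\int_E|f|$. For $u_0\in\M$ the solution vanishes identically from a finite time $T=T(u_0)$ on, and
\begin{equation}\label{Tbound}
T(u_0)\le C\|u_0\|^{1-m};
\end{equation}
see V\'azquez \cite[Chapter 5]{Vaz}. The basic question is what $u$ looks like as $t\to T$.

For rapidly decaying data, King \cite{King} predicted a self-similar profile of the second kind, and Galaktionov-Peletier \cite{GP} confirmed this for radial solutions. When $m=m_s$, the metric $u^{4/(n+2)}|dx|^2$ moves by the Yamabe flow, and del Pino-S\'aez \cite{dPS} proved that it becomes a round sphere. Data asymptotic to a multiple of $|x|^{-\sigma}$ at infinity lead to Barenblatt solutions and other solitons; see Blanchet-Bonforte-Dolbeault-Grillo-V\'azquez \cite{BB}, Daskalopoulos-Sesum \cite{DS} and Daskalopoulos-King-Sesum \cite{DKS}. The last two papers also study solutions that outlive their tails. Choi-Daskalopoulos-King \cite{CDK} obtained type II singularities from tails that converge logarithmically slowly. For recent work on solutions with an isolated singularity, see Hsu \cite{Hsu}.

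Jin-Xiong \cite{JX} raised the question for general data in $\M$, and in particular for
\begin{equation}\label{class}
u_0=|x|^{-\sigma}f(x),\qquad 0<\inf f\le\sup f<\infty.
\end{equation}
For certain exponents they answered it when $f$ is periodic in $\log|x|$ or independent of $|x|$. We treat data without such a symmetry, for every $m$, and find a different behavior.

\subsection{Cylindrical coordinates}

Write $\rho=\log|x|$ and $\theta=x/|x|$. The dilations $D_\tau f(x)=e^{\sigma\tau}f(e^\tau x)$ commute with the evolution, and they act on $|x|^\sigma u$ as translations in $\rho$. So the natural extension of periodic data consists of data that are statistically invariant under these translations.

Let $(\varphi_\rho)_{\rho\in\R}$ be a continuous flow on a compact metric space $X$, and let $\nu$ be an ergodic invariant Borel probability measure. For $\Phi\in C(X\times\Sn)$ and $\omega\in X$, let $u^\omega$ be the solution with datum
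\begin{equation}\label{data}
u_0^\omega(x)=|x|^{-\sigma}\exp\Phi(\varphi_\rho\omega,\theta).
\end{equation}
These data satisfy \eqref{class}. We shall see that the extinction time has the same value $T$ for all $\omega$ whose orbit closure is the support of $\nu$, and hence for almost all $\omega$.

Periodic data arise when $\nu$ is carried by a periodic orbit or a fixed point. In all other cases we call $\nu$ \emph{aperiodic}. Quasi-periodic data with $d\ge2$ frequencies arise from $X=\T^d=\R^d/\Z^d$, $\varphi_\rho\omega=\omega+\rho\alpha$ and Lebesgue measure. For them we assume that
\begin{equation}\label{dio}
\inf_{k\in\Z^d\setminus\{0\}}|k|^{\tau}|k\cdot\alpha|>0\quad\mbox{for every }\tau>d-1.
\end{equation}
This holds for almost every $\alpha\in\R^d$, and for instance for $\alpha=(1,\sqrt2)$.

\subsection{Singular profiles}

We say that $u$ \emph{has an extinction profile} if, for some function $c(t)>0$, the quotient $u(\cdot,t)/c(t)$ has a nonzero limit in $L^1_{loc}(\R^n\setminus\{0\})$ as $t\to T$. The following is proved in \cite{JX} for smooth $f$ in \eqref{class}.
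\begin{itemize}
\item[(i).] If $m=m_s$ and $f$ is periodic in $\rho$, there is a profile. It is given by a Fowler solution of the Yamabe equation, possibly the cylinder.
\item[(ii).] If $m\ge\frac{n-3}{n+1}$ and $f$ does not depend on $\rho$, there is a profile. It is homogeneous of degree $-\sigma$.
\end{itemize}
In both cases $c(t)$ is the separable rate $(T-t)^{1/(1-m)}$.

\subsection{Main results}

Unless stated otherwise, $m$ is any number in $(0,\frac{n-2}n)$.

\begin{thm}\label{thmA}
Let $\nu$ be aperiodic. Then for every $\Phi$ in a dense $G_\delta$ subset of $C(X\times\Sn)$ and $\nu$-almost every $\omega$, the solution $u^\omega$ has no extinction profile.
\end{thm}

Thus (i) extends to no ergodic system other than the periodic ones.

For smooth flows we obtain rates, for almost every smooth $\Phi$. Following \cite{HSY}, a Borel subset $\cG$ of a Banach space is \emph{prevalent} if there is a random element $\Psi$, with compactly supported law, such that for each $\Phi$ we have $\Phi+\Psi\in\cG$ almost surely. Prevalent sets are dense.

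\begin{thm}\label{thmB}
Let $\varphi$ be a smooth flow on a closed manifold $X$. Assume that $\nu(B_\eta)\le C\eta^\kappa$ for all balls of radius $\eta$, with some $\kappa>1$. Let $r\ge2$ be an integer. There are $\gamma>0$ and a prevalent set $\cG\subset C^r(X\times\Sn)$ with the following property. For $\Phi\in\cG$ and $\nu$-almost every $\omega$, the solution $u^\omega$ has no extinction profile, and on each compact subset of $\R^n\setminus\{0\}$,
\begin{equation}\label{stretched}
u^\omega(x,t)\le\exp\big(-(T-t)^{-\gamma}\big)\quad\mbox{for $t$ close to }T.
\end{equation}
\end{thm}

A periodic orbit has $\kappa=1$, so the condition on $\kappa$ is sharp. In the quasi-periodic case we find the exact exponent.

\begin{thm}\label{thmC}
Let $X=\T^d$, $d\ge2$, let $\alpha$ satisfy \eqref{dio}, and let $\Phi\in\cG$. Then for almost every $\omega$,
\[
u^\omega(x,t)=\exp\Big(-(T-t)^{-\frac{d-1}2+o(1)}\Big)\quad\mbox{as }t\to T,
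\]
locally uniformly in $\R^n\setminus\{0\}$.
\end{thm}

The exponent depends neither on $m$ nor on $n$. No largeness of $\Phi$ is needed: the datum can be arbitrarily close to $|x|^{-\sigma}$. The reason for the rate is that the solution survives only on a set of scales that becomes more and more sparse. For the Yamabe flow we identify what it looks like on those scales. Note that dilating $u^\omega$ amounts to moving $\omega$ along its orbit.

\begin{thm}\label{thmD}
In the setting of Theorem \ref{thmC}, let $m=m_s$. For any $\omega_i\in\T^d$ and $t_i\to T$, there are $c\ge0$, $\lambda>0$ and $x_0\in\R^n$ such that, along a subsequence,
\[
(T-t_i)^{-\frac{n+2}4}u^{\omega_i}(x,t_i)\to c\,(\lambda^2+|x-x_0|^2)^{-\frac{n+2}2}
\]
locally uniformly in $\R^n\setminus\{0\}$. Given $(t_i)$, one can choose the $\omega_i$ on any prescribed orbit so that $c>0$.
\end{thm}

In particular, no Fowler solution appears at any scale. Finally, we consider generic data in the whole cone $\M$.

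\begin{thm}\label{thmE}
There is an open dense set $\cO\subset\M$ such that, for $u_0\in\cO$, the solution is smooth and bounded by $C(1+|x|)^{-(n-2)/m}$ on $\R^n\times[t_0,T)$ for some $t_0<T$. If $m=m_s$, there are $c,\lambda>0$ and $x_0\in\R^n$ with
\[
(T-t)^{-\frac{n+2}4}(\lambda^2+|x-x_0|^2)^{\frac{n+2}2}u(x,t)\to c\quad\mbox{uniformly in }\R^n.
\]
Moreover, $u_0+g\in\cO$ whenever $u_0$ satisfies \eqref{class} with $f$ periodic in $\rho$, and $g\ge0$ is bounded, compactly supported and nonzero.
\end{thm}

So an arbitrarily small bump destroys the singular profiles in (i) and (ii).

\begin{rem}
Theorems \ref{thmA}--\ref{thmD} concern generic or prevalent $\Phi$, and we do not claim them for every $\Phi$. For $m\ne m_s$, Theorem \ref{thmE} reduces generic data to smooth rapidly decaying ones, whose profile we do not study here.
\end{rem}

The proofs rest on two facts: $T^{1/(1-m)}$ is a sublinear function of the datum, and $T$ is determined by annuli of logarithmic width $L$ up to an error $e^{-cL}$. Different annuli therefore compete for the extinction time. At a typical point a convex function has quadratically small second differences, and this forces all nearly optimal annuli to come from almost the same piece of orbit.

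Several ingredients come from elsewhere. The use of Newtonian potentials goes back to Pierre \cite{Pierre}, and their combination with time monotonicity to Bonforte-V\'azquez \cite{BV}. A link between nonlinear diffusion and convex Bellman equations appears in Huesmann-Trevisan \cite{HT}. Our localization estimate is modeled on the IMS formula of spectral theory. Differentiability of convex functions is a standard source of uniqueness in ergodic optimization; see Morris \cite{Morris}. For Theorem \ref{thmD} we use a gradient estimate from \cite{JX} and a reflection argument in the spirit of Ye \cite{Ye}.

Section \ref{s2} rewrites the equation for the potential, and Section \ref{s3} derives the localization and pointwise estimates. Theorems \ref{thmA}--\ref{thmC} are proved in Section \ref{s4}, Theorem \ref{thmD} in Section \ref{s5}, and Theorem \ref{thmE} in Section \ref{s6}.

\section{Reformulations in terms of potentials}\label{s2}

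Let $S_tf$ be the solution with datum $f\in\M$. We use the following standard facts \cite{HP,Vaz}.
\begin{itemize}
\item The maps $S_t$ form an order preserving semigroup on $\M$, continuous in $t$ with values in $L^1_{loc}$, and $S_t(cf)=cS_{c^{m-1}t}f$.
\item If $f_j\uparrow f$, then $S_tf_j\uparrow S_tf$, and hence $T(f_j)\uparrow T(f)$.
\item The $L^1$ and $L^\infty$ norms do not increase. Where a solution is locally bounded, it is continuous for $t>0$, and positive and smooth for $0<t<T$.
\item The function $t^{-1/(1-m)}S_tf$ is non-increasing in $t$ (B\'enilan-Crandall \cite{BC}).
\end{itemize}

Let $G=(-\Delta)^{-1}$ be the Newtonian potential, and put $U^f(t)=GS_tf$. With $u=S_tf$ we have
\begin{equation}\label{pot}
U^f(t)+\int_0^tu^m\,d\tau=Gf.
\end{equation}
Indeed, if $f$ is bounded with compact support, the difference of the two sides is harmonic, and its averages over large balls tend to zero. Monotone convergence gives the general case.

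Inserting the B\'enilan-Crandall monotonicity into \eqref{pot}, we obtain for $0\le t'<t$
\begin{equation}\label{uU}
u(t)^m\le\frac{U^f(t')}{(1-m)(t-t')},\qquad U^f(t)\le T\Big(\frac Tt\Big)^{\frac m{1-m}}u(t)^m.
\end{equation}

\begin{lem}\label{comp}
Let $f,g\in\M$ and $0<\vartheta<1$.
\begin{itemize}
\item[(a)] If $Gf\le Gg$, then $U^f\le U^g$.
\item[(b)] $U^{\vartheta f+(1-\vartheta)g}\le\vartheta U^f+(1-\vartheta)U^g$.
\item[(c)] $U^f\le U^{f+g}\le U^f+Gg$.
\end{itemize}
\end{lem}

\begin{proof}
Part (c) follows from \eqref{pot} and $S_t(f+g)\ge S_tf$.

Suppose first that $f,g$ are bounded with compact support, and let $Z$ be the left side minus the right side of the conclusion of (a) or (b). Then $Z$ is continuous and tends to zero as $|x|\to\infty$, uniformly in $t$. Wherever $\Delta Z\le0$ we have $Z_t\le0$. In (a) this holds because $z^m$ is increasing. In (b) it holds because $z_0\ge\vartheta z_1+(1-\vartheta)z_2$ implies $z_0^m\ge\vartheta z_1^m+(1-\vartheta)z_2^m$. So $Z-\va t$ has no positive maximum at a positive time, and $\sup Z_+(t)\le\sup Z_+(0)$.

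For general data take bounded compactly supported $f_j\uparrow f$ and $g_j\uparrow g$. Then (b) passes to the limit. In (a), Dini's theorem gives $\sup(Gf_j-Gg_k)_+\to0$ as $k\to\infty$. Hence $U^{f_j}\le U^g$ for every $j$.
\end{proof}

\begin{prop}\label{norm}
The function $N(f)=T(f)^{1/(1-m)}$ is positively homogeneous, subadditive and invariant under the dilations $D_\tau$. Furthermore, $Gf\le Gg$ implies $N(f)\le N(g)$, and
\[
|N(f)-N(g)|\le C\|f-g\|,\qquad N(f^\vartheta g^{1-\vartheta})\le N(f)^\vartheta N(g)^{1-\vartheta}.
\]
\end{prop}

\begin{proof}
Homogeneity and invariance follow by scaling, and monotonicity from Lemma \ref{comp}(a). By Lemma \ref{comp}(b) the set $\{N\le1\}$ is convex, so $N$ is subadditive. With \eqref{Tbound} this gives the Lipschitz bound. For the last inequality, normalize $N(f)=N(g)=1$ and use $f^\vartheta g^{1-\vartheta}\le\vartheta f+(1-\vartheta)g$.
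\end{proof}

\section{Some pointwise bounds}\label{s3}

For an interval $I$, let $f_I=f1_{\{\log|x|\in I\}}$. Put $T_R=T(f_{[-R,R]})$ and $\mu=\min\{\sigma-2,n-\sigma\}$.

Since $\int_{B_\eta}f\le C\|f\|\eta^{n-\sigma}$, a dyadic decomposition shows that
\begin{equation}\label{tail}
G(f-f_I)(x)\le C\|f\|e^{-\mu L}|x|^{2-\sigma}\quad\mbox{if }L\ge1\mbox{ and }[\log|x|-L,\log|x|+L]\subset I.
\end{equation}
By Lemma \ref{comp}(c), $U^f(x,t)$ obeys the same bound as soon as $t\ge T(f_I)$.

\begin{prop}\label{loc}
For $f\in\M$ and $L\ge1$,
\[
T(f)\le\sup_{\rho\in\R}T(f_{[\rho-L,\rho+L]})+C\|f\|^{1-m}e^{-\mu(1-m)L}.
\]
\end{prop}

\begin{proof}
Let $t_*$ be the supremum. For each $x\ne0$, apply \eqref{tail} with $I$ centered at $\log|x|$. Since $G|x|^{-\sigma}$ is a positive multiple of $|x|^{2-\sigma}$, we get $GS_{t_*}f\le G(C\|f\|e^{-\mu L}|x|^{-\sigma})$. Hence $N(S_{t_*}f)\le C\|f\|e^{-\mu L}$.
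\end{proof}

The next proposition reduces the extinction rate to the speed at which $T_R\to T$.

\begin{prop}\label{rate}
Let $0\le f\le M|x|^{-\sigma}$, $u=S_tf$, $T=T(f)$ and $R\ge2$.
\begin{itemize}
\item[(a)] If $|\log|x||\le R/2$ and $t>T_R$, then
\[
U^f(x,T_R)+(t-T_R)u(x,t)^m\le CMe^{-\mu R/2}|x|^{2-\sigma}.
\]
\item[(b)] If $T/2\le t<T_R$ and $x$ lies in a compact subset of $\R^n\setminus\{0\}$, then
\[
u(x,t)\ge e^{-CR}\min\{1,T_R-t\}^C,
\]
where $C$ depends only on $n,m,M,T$ and the compact set.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) follows from \eqref{tail} and \eqref{uU}.

For (b), let $\tilde u=S_tf_{[-R,R]}$ and $\tau=\min\{1,T_R-t\}$. We have $\tilde u\le Me^{\sigma R}$. By \eqref{Tbound} and $\|\cdot\|\le\|\cdot\|_{L^q}$,
\[
\tau^{n/2}\le C\int\tilde u^q\le e^{CR}\int\tilde u.
\]
Also $Gf_{[-R,R]}(y)\le e^{CR}|y|^{2-n}$, so \eqref{uU} gives $\tilde u(y)\le e^{CR}|y|^{-(n-2)/m}$. Since $(n-2)/m>n$, half of the mass of $\tilde u$ lies in a ball of radius $e^{CR}\tau^{-C}$ about the origin. Therefore $U^f(x,t)\ge G\tilde u(x)\ge e^{-CR}\tau^C$. The second inequality in \eqref{uU} concludes the proof.
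\end{proof}

\section{Aperiodic cases}\label{s4}

Let $K$ be the support of $\nu$, and let $\Gamma_L(\omega)=\{\varphi_\rho\omega:|\rho|\le L\}$. For the data \eqref{data} define
\[
\lambda_L(\Phi,\omega)=\log N\big((u_0^\omega)_{[-L,L]}\big),\qquad\Lambda(\Phi)=\sup_{L\ge1,\ \omega\in K}\lambda_L(\Phi,\omega).
\]
We omit $\Phi$ when it is fixed. By Proposition \ref{norm}, both functions are convex in $\Phi$ and $1$-Lipschitz for the sup norm. The function $\lambda_L$ is continuous in $\omega$ and non-decreasing in $L$. For $h\in C(X)$,
\begin{equation}\label{shift}
\min_{\Gamma_L(\omega)}h\le\lambda_L(\Phi+h,\omega)-\lambda_L(\Phi,\omega)\le\max_{\Gamma_L(\omega)}h.
\end{equation}
We have $D_\rho u_0^\omega=u_0^{\varphi_\rho\omega}$. So if the orbit closure of $\omega$ is $K$, monotone convergence and continuity give $\log N(u_0^\omega)=\Lambda$. From now on $T=e^{(1-m)\Lambda}$.

\subsection{Nonexistence of profiles}

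Let $\bar U^\omega(\eta,t)$ be the mean of $U^\omega=Gu^\omega$ over the sphere $|x|=\eta$. It is continuous in $\omega$, because $|U^f-U^g|\le G|f-g|$ by Lemma \ref{comp}(c). As for any potential, $\bar U^\omega$ is non-increasing and $\eta^{n-2}\bar U^\omega$ is non-decreasing in $\eta$.

\begin{lem}\label{noprofile}
Suppose that $\liminf_{t\to T}(T-t)^{-1/(1-m)}\bar U^\omega(1,t)=0$ for almost every $\omega$. Then for almost every $\omega$ there is no extinction profile.
\end{lem}

\begin{proof}
Take such an $\omega$, with extinction time $T$, and suppose that $u^\omega/c(t)\to P\not\equiv0$. We may take $c(t)$ to be the integral of $u^\omega$ over a fixed annulus, so that it is continuous. Let $\Theta(t)=\int_t^Tc^m$. By \eqref{pot}, $U^\omega/\Theta\to P^m$ in $L^1_{loc}(\R^n\setminus\{0\})$. In particular $\bar U^\omega(1,t)$ is comparable to $\Theta(t)$.

If $c\ge\delta\Theta$ near $T$ for some $\delta>0$, then $-\Theta'\ge\delta^m\Theta^m$. This gives $\Theta\ge\delta'(T-t)^{1/(1-m)}$, contrary to the hypothesis. So $c/\Theta\to0$ along a sequence. Since $-\Delta(U^\omega/\Theta)=(c/\Theta)(u^\omega/c)$, the function $P^m\ge0$ is harmonic in $\R^n\setminus\{0\}$. Hence
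\begin{equation}\label{harm}
\frac{\bar U^\omega(\eta,t)}{\bar U^\omega(1,t)}\to a+b\eta^{2-n}\quad\mbox{for all }\eta>0,\mbox{ where }a,b\ge0,\ a+b=1.
\end{equation}

It remains to show that the invariant set where \eqref{harm} holds is null. Otherwise it has full measure. The ratio $b/a\in[0,\infty]$ is multiplied by $e^{(2-n)\rho}$ under $\varphi_\rho$, while its law is invariant. So it equals $0$ or $\infty$ almost everywhere, and it is constant by ergodicity. Thus
\[
z_t(\omega)=\log\frac{\bar U^\omega(e,t)}{\bar U^\omega(1,t)}\in[2-n,0]
\]
tends to $0$ almost everywhere, or to $2-n$ almost everywhere.

On the other hand, scaling gives $z_t=2-\sigma+\psi_t\circ\varphi_1-\psi_t$, where $\psi_t(\omega)=\log\bar U^\omega(1,t)$. The bounded function $\psi_t\circ\varphi_1-\psi_t$ has mean zero, as one sees by truncating $\psi_t$. So $\int z_t\,d\nu=2-\sigma\in(2-n,0)$ for all $t<T$, a contradiction.
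\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $\nu$ is aperiodic, every orbit is a null set. Let $O_j$ be the set of $\Phi$ for which
\[
\nu\{\omega:\lambda_R(\Phi,\omega)\ge\Lambda(\Phi)-1/R\}<1/j\quad\mbox{for some }R\ge j.
\]
This measure is upper semicontinuous in $\Phi$, so $O_j$ is open.

To see that $O_j$ is dense, fix $\Phi$ and $\delta>0$. Choose $\omega_0\in K$ and $L$ with $\lambda_L(\Phi,\omega_0)>\Lambda(\Phi)-\delta/2$, and let $R>\max\{j,2/\delta\}$. As $\eta\downarrow0$, the sets $W_\eta=\{\omega:\dist(\Gamma_R(\omega),\Gamma_L(\omega_0))\le\eta\}$ decrease to a piece of an orbit. So $\nu(W_\eta)<1/j$ for some $\eta$. Take a continuous $h$ with $0\le h\le\delta$, equal to $\delta$ on $\Gamma_L(\omega_0)$ and supported within distance $\eta$ of it. By \eqref{shift}, for $\omega\in K\setminus W_\eta$,
\[
\lambda_R(\Phi+h,\omega)=\lambda_R(\Phi,\omega)\le\Lambda(\Phi)<\Lambda(\Phi+h)-\delta/2.
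\]
Hence $\Phi+h\in O_j$.

Let $\Phi\in\bigcap_jO_j$. For almost every $\omega$ there are arbitrarily large $R$ with $\lambda_R(\omega)<\Lambda-1/R$, and so $T-T_R\ge c/R$. By Proposition \ref{rate}(a), $\bar U^\omega(1,T_R)\le Ce^{-\mu R/2}$. Since $T_R\to T$, Lemma \ref{noprofile} applies.
\end{proof}

\subsection{Upper bounds}

We now work under the assumptions of Theorem \ref{thmB}.

\begin{lem}\label{prev}
There is an integer $l$ such that the following set $\cG$ is prevalent: the set of $\Phi\in C^r(X\times\Sn)$ for which, with some $C=C(\Phi)$,
\begin{equation}\label{second}
d_\Phi(h):=\Lambda(\Phi+h)+\Lambda(\Phi-h)-2\Lambda(\Phi)\le C\|h\|_{C^l}^2\quad\mbox{for all }h\in C^\infty(X).
\end{equation}
\end{lem}

\begin{proof}
The set $\cG$ is a countable union of closed sets. Let $(e_i)_{i\ge1}$ be an orthonormal basis of Laplace eigenfunctions on $X$, ordered by eigenvalue. By Weyl's law, $\|e_i\|_{C^r}\le Ci^a$ for some $a$. Let $\Psi=\sum\xi_ie_i$, where the $\xi_i$ are independent and uniform on $[-i^{-a-2},i^{-a-2}]$. Fix $\Phi_0$, put $\Phi=\Phi_0+\Psi$, and let $M_i=\sup_{\tau>0}\tau^{-2}d_\Phi(\tau e_i)$.

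With the other coefficients frozen, $\Lambda(\Phi)$ is a convex function $g(\xi_i)$ on $\R$ with Lipschitz constant $Ci^a$. So $g''$ is a measure of mass at most $Ci^a$, and
\[
M_i\le\sup_{\tau>0}\tau^{-1}g''\big((\xi_i-\tau,\xi_i+\tau)\big).
\]
The Hardy-Littlewood maximal inequality gives $\mathbb P(M_i>z)\le Ci^{2a+2}/z$. By the Borel-Cantelli lemma, almost surely $M_i\le C(\Phi)i^{2a+4}$ for all $i$.

The function $d_\Phi$ is convex and continuous, and $d_\Phi(0)=0$. Let $h=\sum h_ie_i$ and $\vartheta_i=6/(\pi i)^2$, so that $\sum\vartheta_i=1$. Then
\[
d_\Phi(h)\le\sum\vartheta_id_\Phi(h_ie_i/\vartheta_i)\le\sum M_ih_i^2/\vartheta_i\le C\sum i^{2a+6}h_i^2.
\]
By Weyl's law again, this is at most $C\|h\|^2_{C^l}$ for large $l$.
\end{proof}

Fix $\Phi\in\cG$. Nearly optimal pieces of orbit must then be close to each other.

\begin{lem}\label{sep}
Let $\omega,\omega'\in K$ and $\lambda_L(\omega),\lambda_L(\omega')\ge\Lambda-\va$. Then for $h\in C^\infty(X)$,
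\[
\min_{\Gamma_L(\omega')}h-\max_{\Gamma_L(\omega)}h\le C\sqrt\va\,\|h\|_{C^l}.
\]
In particular, $\dist(\Gamma_L(\omega),\Gamma_L(\omega'))\le C\va^{1/(2l)}$. The constants do not depend on $L$.
\end{lem}

\begin{proof}
Call the left side $\delta$. Apply \eqref{shift} to $\tau h$ at $\omega'$ and to $-\tau h$ at $\omega$. With \eqref{second} this gives
\[
\tau\delta-2\va\le d_\Phi(\tau h)\le C\tau^2\|h\|_{C^l}^2.
\]
Take $\tau=\sqrt\va/\|h\|_{C^l}$. If the two pieces are at distance $\eta>0$, there is an $h$ equal to $1$ on $\Gamma_L(\omega')$ and to $0$ on $\Gamma_L(\omega)$, with $\|h\|_{C^l}\le C\eta^{-l}$. This proves the second claim.
\end{proof}

Put $L_j=j^2$ and $E_j=\{\omega\in K:\lambda_{L_j}(\omega)\ge\Lambda-2^{-j}\}$. By Proposition \ref{loc}, $E_j\ne\emptyset$ for large $j$.

\begin{lem}\label{void}
There is $c_0>0$ such that the following holds for large $j$, all $R\ge2$ and all $\omega\in K$. If $\Gamma_{R+L_j}(\omega)\cap E_j=\emptyset$, then
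\[
u^\omega(x,t)^m\le C2^je^{-\mu R/2}|x|^{2-\sigma}\quad\mbox{for }|\log|x||\le R/2,\quad t\ge T-c_02^{-j}.
\]
\end{lem}

\begin{proof}
Let $f=(u_0^\omega)_{[-R,R]}$. The function $f_{[\rho-L_j,\rho+L_j]}$ vanishes if $|\rho|>R+L_j$. Otherwise its extinction time is at most $T\exp(-(1-m)2^{-j})$. Proposition \ref{loc} gives $T_R\le T-2c_02^{-j}$ for large $j$. Now use Proposition \ref{rate}(a).
\end{proof}

\begin{prop}\label{cover}
Suppose that $\dist(\Gamma_{L_j}(\omega),\Gamma_{L_j}(\omega'))\le2^{-\beta j}$ for all $\omega,\omega'\in E_j$ and all large $j$. Then, for almost every $\omega$, \eqref{stretched} holds with any $0<\gamma<\beta(\kappa-1)$.
\end{prop}

\begin{proof}
Fix $\omega_j\in E_j$, and let $W_j$ be the $C2^{-\beta j}$-neighborhood of $\Gamma_{L_j+1}(\omega_j)$, with $C$ large. Covering it by balls, we get $\nu(W_j)\le CL_j2^{-\beta(\kappa-1)j}$.

Let $\gamma<\gamma'<\beta(\kappa-1)$ and $R_j=2^{\gamma'j}$. If $\Gamma_{R_j+L_j}(\omega)$ meets $E_j$, then $\varphi_i\omega\in W_j$ for some integer $|i|\le R_j+2L_j+1$. The set of such $\omega$ has measure at most $CR_jL_j2^{-\beta(\kappa-1)j}$, which is summable. So for almost every $\omega$, Lemma \ref{void} applies with $R=R_j$ for all large $j$. Given $t$, choose $j$ with $c_02^{-j-1}<T-t\le c_02^{-j}$.
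\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{sep}, Proposition \ref{cover} applies with any $\beta<1/(2l)$. This proves \eqref{stretched}. Since $U^\omega(t)=\int_t^T(u^\omega)^m$, Lemma \ref{noprofile} applies as well.
\end{proof}

\subsection{Sharp rates}

Let $X=\T^d$ and assume \eqref{dio}. We shall use that
\begin{equation}\label{return}
\rho\alpha+y\in\Z^d\setminus\{0\}\quad\Longrightarrow\quad|y|\ge c(1+|\rho|)^{-d-1}.
\end{equation}
To see this, assume $|y|\le1/2$, so that $|\rho|\ge c$. The integer vector $\rho\alpha+y$ is orthogonal to some $k\in\Z^d$ with $0<|k|\le C(1+|\rho|)$. Then $|k||y|\ge|\rho||k\cdot\alpha|\ge c|k|^{-d}$.

\begin{lem}\label{sep2}
In Lemma \ref{sep}, let $\va$ be small and $1\le L\le(\log\va)^4$. Then $\omega'=\omega+\rho\alpha+y$, where $|\rho|\le3L$, $y\perp\alpha$ and $|y|\le CL^C\sqrt\va$.
\end{lem}

\begin{proof}
Lemma \ref{sep} gives such a representation with $|y|\le C\va^{1/(2l)}$. We may assume $y\ne0$. Let $b=cL^{-d-1}$ with $c$ small, so that $|y|\le b$ for small $\va$. By \eqref{return}, the box
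\[
\{\omega+\rho'\alpha+y':|\rho'|\le8L,\ y'\perp\alpha,\ |y'|\le2b\}
\]
is embedded in $\T^d$. Fix $\chi_0\in C_c^\infty(-2,2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]$. Define
\[
h=\frac{y\cdot y'}{|y|}\,\chi_0\Big(\frac{\rho'}{4L}\Big)\chi_0\Big(\frac{|y'|}b\Big)
\]
in the box, and $h=0$ elsewhere. Then $h=0$ on $\Gamma_L(\omega)$, $h=|y|$ on $\Gamma_L(\omega')$, and $\|h\|_{C^l}\le CL^C$. Apply Lemma \ref{sep} once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{sep2}, Proposition \ref{cover} applies with $\kappa=d$ and any $\beta<1/2$. This is the upper bound.

We prove the lower bound for every $\omega$. Let $\omega_j$ maximize $\lambda_{L_j}$, so that $\omega_j\in E_j$. We have $\lambda_L(\Phi,\omega+y)=\lambda_L(\Phi(\cdot+y),\omega)$ for $y\in\R^d$. Convexity in $\Phi$ and $\Phi\in C^2$ therefore give
\[
\lambda_L(\omega+y)+\lambda_L(\omega-y)\ge2\lambda_L(\omega)-C|y|^2,
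\]
uniformly in $L$. At the maximum point this yields
\begin{equation}\label{ball}
\lambda_{L_j}(\omega_j+y)\ge\Lambda-C2^{-j}\quad\mbox{for }|y|\le\eta:=2^{-j/2}.
\end{equation}

Fix $\delta>0$ and let $R=\eta^{-(d-1)-\delta}$. For large $j$, every segment $\Gamma_R(\omega)$ meets the ball $B_\eta(\omega_j)$. This is a known filling time estimate (see \cite{Bou}), and we recall a proof. Let $\psi\ge0$ be a standard bump of integral one in that ball. Then
\[
\frac1R\int\psi(\omega+\rho\alpha)\chi_0(\rho/R)\,d\rho=\int\chi_0+O\Big(\sum_{k\ne0}(1+\eta|k|)^{-a}(1+R|k\cdot\alpha|)^{-a}\Big)
\]
for every $a$. If $\delta'>0$ is small, \eqref{dio} gives $R|k\cdot\alpha|\ge c\eta^{-\delta/2}$ for $0<|k|\le\eta^{-1-\delta'}$. Splitting the sum at $|k|=\eta^{-1-\delta'}$, we see that it tends to zero for large $a$. So the left side is positive.

By \eqref{ball}, it follows that $T_{2R}\ge T-C_12^{-j}$ for the datum $u_0^\omega$. Given $t$, choose $j$ with $2C_12^{-j}\le T-t<4C_12^{-j}$. Proposition \ref{rate}(b) gives
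\[
u^\omega(x,t)\ge\exp\big(-C(T-t)^{-(d-1+\delta)/2}\big).\qedhere
\]
\end{proof}

\section{The critical case}\label{s5}

We keep the assumptions of Theorem \ref{thmC}, and let $m=m_s$. Then $\mu=\frac{n-2}2$. Put $p=1/m$, $p'=\frac p{p-1}$, $s=-\log(T-t)$, and
\[
w=|x|^\mu u^m,\qquad v=(T-t)^{-\frac1{p-1}}w,\qquad V=(T-t)^{-p'}|x|^\mu U.
\]
We regard these as functions on $\R\times\Sn$, and $v,V$ as functions of the time $s$. With $A=-\partial_\rho^2-\Delta_{\Sn}+\mu^2$ we have
\begin{equation}\label{veq}
\partial_tw^p=-Aw,\qquad pv^{p-1}v_s=-Av+p'v^p,\qquad V=A^{-1}v^p.
\end{equation}
The kernel of $A^{-1}$ is at least $ce^{-\mu|\rho-\rho'|}$, and its integral over $\Sn$ is $e^{-\mu|\rho-\rho'|}/(2\mu)$. Also $v^{\omega+\tau\alpha}(\rho,\cdot)=v^\omega(\rho+\tau,\cdot)$. By \eqref{Tbound},
\begin{equation}\label{small}
T(f)\le C\delta^{p-1}(T-t)\quad\mbox{if }|x|^\mu f^m\le\delta(T-t)^{\frac1{p-1}}.
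\end{equation}

\subsection{Uniform bounds}

\begin{lem}\label{unif}
For all $\omega$ and $t\ge T/2$, we have $|\nabla v|\le Cv$, $v_s\le Cv$ and $c\le\sup v\le C$.
\end{lem}

\begin{proof}
For $t<T$, the function $U^\omega(x,t)$ is continuous and positive on $\T^d\times\{|x|=1\}$. By \eqref{uU} and dilation, $w$ and $1/w$ are bounded on compact subintervals of $(0,T)$, uniformly in $\omega$. By parabolic estimates, so are the derivatives of $w$.

Proposition 4.3 of \cite{JX} states that such a solution satisfies $|\nabla\log w|\le C$ on $[T/2,T)$, where $C$ depends only on $n$ and on bounds for $w$, $1/w$ and $\nabla w$ at time $T/2$. This is the first claim. The second is the B\'enilan-Crandall inequality.

If $v=M$ at some point, then $v\ge cM$ on a slab of unit width, and so $T-t=T(u(t))\ge cM^{p-1}(T-t)$. Hence $M\le C$. The lower bound follows from \eqref{small}.
\end{proof}

The next lemma shows that every surviving scale lies close to one distinguished orbit. Below, $y$ always denotes a vector orthogonal to $\alpha$.

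\begin{lem}\label{leaf}
There are $\omega_*\in\T^d$ and $\delta_0>0$ such that the following holds for large $s$.
\begin{itemize}
\item[(a)] If $v^\omega(0,\theta,s)>e^{-s^2}$ for some $\theta$, then $\omega=\omega_*+\rho\alpha+y$ with $|\rho|\le Cs^3$ and $|y|\le e^{-s/4}$.
\item[(b)] If $|y|\le e^{-s/4}$, then $v^{\omega_*+y}\le e^{-s^2}$ for $s^4/2\le|\rho|\le s^{10}$.
\item[(c)] If $|y|\le e^{-2s}$, then $\max_{|\rho|\le s^4/2}v^{\omega_*+y}\ge\delta_0$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\omega_j\in E_j$. Lemma \ref{sep2}, with $\va=2^{-j}$ and $L=L_{j+1}$, gives $\omega_{j+1}=\omega_j+\rho_j\alpha+y_j$ with $|\rho_j|\le Cj^2$ and $|y_j|\le Cj^C2^{-j/2}$. Let $\omega_*=\omega_{j_0}+\sum_{j\ge j_0}y_j$ for a large $j_0$. Using Lemma \ref{sep2} again, we get for large $j$
\begin{equation}\label{Ej}
E_j\subset\{\omega_*+\rho\alpha+y:|\rho|\le Cj^3,\ |y|\le2^{-j/3}\}.
\end{equation}

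For (a), choose $j$ with $c_02^{-j-1}<e^{-s}\le c_02^{-j}$. By Lemma \ref{void} with $R=s^3$, the segment $\Gamma_{s^3+L_j}(\omega)$ meets $E_j$. Now use \eqref{Ej}.

Suppose that (b) fails at $\rho'$. Then (a) gives $\rho'\alpha+y=\rho\alpha+y'$ modulo $\Z^d$, with $|\rho|\le Cs^3$ and $|y'|\le e^{-s/4}$. By \eqref{return}, $\rho'=\rho$, which is impossible.

For (c), use \eqref{Ej} with $j=\lceil10s\rceil$. The functions $\lambda_L$ are Lipschitz in $\omega$, uniformly in $L$. So the datum $u_0^{\omega_*+y}$ has $T_R\ge T-Ce^{-2s}$ with $R=Cs^3$. Let $\tilde v\le v$ correspond to this datum truncated to $[-R,R]$. Since $T_R-t\ge(T-t)/2$, \eqref{small} gives $\sup\tilde v\ge2\delta_0$. By \eqref{uU} with $t'=0$, $\tilde v\le e^{Cs-\mu(|\rho|-R)}$, which is small for $|\rho|\ge s^4/2$.
\end{proof}

For $v=v^{\omega_*+y}$ and $\chi=\chi_0(\rho/s^4)$, put
\[
\cE=\int\chi^2(|\nabla v|^2+\mu^2v^2),\quad\cV=\int\chi^2v^{p+1},\quad\cI=p\int\chi^2v^{p-1}v_s^2,\quad Q_y=\frac{\cE}{\cV^{2/(p+1)}}.
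\]

\begin{lem}\label{energy}
(a) For $y=0$, the functions $\cE$ and $\cV$ are bounded and $\int^\infty\cI\,ds<\infty$.

(b) Fix $C_2>0$. Suppose that $|y|\le e^{-s_2/4}$ and $\max_{|\rho|\le s^4}v\ge e^{-C_2s}$ for $s_1\le s\le s_2$. Then $Q_y(s_2)\le(1+e^{-s_1})Q_y(s_1)$, provided that $s_1$ is large depending on $C_2$.
\end{lem}

\begin{proof}
Let $b=\int\chi^2v^pv_s$. By \eqref{veq} and integration by parts,
\[
\cV'=(p+1)b+e_1,\qquad pb=p'\cV-\cE+e_2,\qquad\tfrac12\cE'=-\cI+p'b+e_3.
\]
The errors contain a derivative of $\chi$, so Lemma \ref{leaf}(b) applies to them. Thus $|e_1|+|e_2|\le Ce^{-s^2}$. The error $e_3$ also contains $v_\rho v_s$. Since $|v_s|\le2Cv-v_s$, the integral of $|e_3|$ over a time interval of length at most one starting at $s$ is at most $Ce^{-s^2}$.

(a) The function $J=\frac12\cE-\frac{p'}{p+1}\cV$ satisfies $J'=-\cI$ up to an integrable error, so $J\le C$. The first two identities give
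\[
\cV'=\cV-\tfrac{2(p+1)}pJ+o(1)\ge\cV-C.
\]
As $\cV\le Cs^4$ cannot grow exponentially, it is bounded. Then $\cE$ and $J$ are bounded, and $\cI$ is integrable.

(b) Here $e^{-Cs}\le\cE,\cV\le Cs^4$ and $|b|\le Cs^4$. So
\[
\tfrac12(\log Q_y)'\le\frac{pb^2-\cI\cV}{\cE\cV}+e^{Cs}(|e_1|+|e_2|+|e_3|).
\]
The first term on the right is non-positive by the Cauchy-Schwarz inequality.
\end{proof}

Now let $v=v^{\omega_*}$. For small $\delta\in(0,\delta_0)$, let $\rho_-(s)$ and $\rho_+(s)$ be the smallest and the largest $\rho\in[-s^4,s^4]$ at which $\max_\theta v\ge\delta$.

\begin{prop}\label{width}
For large $s$, we have $|\rho_\pm(s)|\le C_\delta\log\log s$.
\end{prop}

\begin{proof}
Constants may depend on $\delta$. We show that
\begin{equation}\label{step}
\rho_+(s')\le\rho_+(s)+C\quad\mbox{for }s'=s^2\mbox{ and large }s.
\end{equation}
Iteration then bounds $\rho_+$ from above. The lower bound for $\rho_-$ is obtained in the same way, with $\rho$ replaced by $-\rho$.

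At the time corresponding to $s$, truncate $u$ to $|\rho|\le s^{10}$. Let $\tilde u$ be the solution starting from this bounded, compactly supported function. Define $\tilde U,\tilde v,\tilde V$ from it, with the same $T$. By Lemma \ref{comp}(c),
\begin{equation}\label{shadow}
0\le V-\tilde V\le Ce^{p's^2-\mu(s^{10}-s^8)}=o(1)\quad\mbox{for }|\rho|\le s^8,\mbox{ at times in }[s,s'].
\end{equation}

Write $\xi=\rho-\rho_+(s)$. By Lemma \ref{leaf}(b), $\tilde v(s)\le\delta$ for $\xi>0$. By \eqref{small}, this part of the datum, taken alone, is extinct at time $s+1$. Lemma \ref{comp}(c) then gives $\tilde V(s+1)\le Ce^{-\mu\xi}$ for $\xi \ge 0$, and \eqref{uU} gives
\begin{equation}\label{decay}
\tilde v(s+2)+\tilde V(s+2)\le C\min\{1,e^{-\mu\xi}\}.
\end{equation}
Since $\int_s^{s+2}\cI\to0$, the function $v^{(p+1)/2}$ changes by $o(1)$ in $L^2(\{|\xi|\le1\})$ between the times $s$ and $s+2$. So $V(s+2)\ge c$ on $\{\xi=0\}$. By \eqref{shadow} and the superharmonicity of $\tilde U$,
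\begin{equation}\label{below}
\tilde V(s+2)\ge ce^{-\mu|\xi|}.
\end{equation}

In Euclidean coordinates with $|x|=e^\xi$, the function $|x|^{-\mu}\tilde V(s+2)$ is the potential of a density bounded by $C|x|^{-\frac{n+2}2}(1+|x|)^{-\frac{n+2}2}$. Its mass is at least $c$ by \eqref{below}. For large $|x|$, this potential and its gradient therefore agree with those of a point mass up to a relative error $C/|x|$. Hence $\tilde V(s+2)$ is decreasing in $\xi$ for $\xi\ge C_3$. It follows that, for some $C_4$,
\begin{equation}\label{refl}
\tilde V(\xi,\theta)\le\tilde V(2a-\xi,\theta)\quad\mbox{whenever }\xi\ge a\ge C_4
\end{equation}
at time $s+2$. Indeed, use monotonicity if $2a-\xi\ge C_3$, and \eqref{decay} and \eqref{below} otherwise.

The function $W=|x|^\mu\tilde U$ solves $W_t=-(AW)^m$, and so does its reflection about $\xi=a$. Both tend to zero as $\xi\to\infty$, uniformly in time. The maximum principle in the proof of Lemma \ref{comp}, applied on $\{\xi>a\}$, shows that \eqref{refl} persists. So $\tilde V(s')$ is non-increasing for $\xi\ge C_4$.

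We have $V(s')\ge c$ on $\{\rho=\rho_+(s')\}$. By \eqref{shadow}, it follows that $V(s')\ge c/2$ for $\rho_+(s)+C_4\le\rho\le\rho_+(s')$. But $V=A^{-1}v^p$, and $v$ and $\cV$ are bounded. By Young's inequality, $V(s')$ is bounded in $L^{p+1}(\{|\rho|\le(s')^4/2\})$. This proves \eqref{step}.
\end{proof}

\subsection{Convergence}

Let $Y$ be the best constant in $\int(|\nabla h|^2+\mu^2h^2)\ge Y\|h\|_{L^{p+1}}^2$ on the cylinder. This is the Sobolev inequality of $\R^n$. Its positive extremals are $c|x|^\mu(\lambda^2+|x-x_0|^2)^{-\mu}$. We use two known results.
\begin{itemize}
\item Every positive finite energy solution of $Ah=p'h^p$ is an extremal (Caffarelli-Gidas-Spruck \cite{CGS}).
\item If the Sobolev quotients of $h_i\ge0$ tend to $Y$, there are positive extremals $B_i$ with $\|h_i-B_i\|_{L^{p+1}}=o(\|h_i\|_{L^{p+1}})$ (Lions \cite{Lions}).
\end{itemize}

\begin{prop}\label{one}
There is a sequence $s_i\to\infty$ with $Q_0(s_i)\to Y$.
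\end{prop}

\begin{proof}
By Lemma \ref{energy}(a), we can choose $s_i\to\infty$ with $\cI(s_i)\le1/s_i$. We work at these times, with $v=v^{\omega_*}$. Then $F=Av-p'v^p$ satisfies $\|\chi F\|_{L^2}\le Cs_i^{-1/2}$. The Pohozaev integral
\[
H(\rho)=\int_{\Sn}\Big(v_\rho^2-|\nabla_\theta v|^2-\mu^2v^2+\frac{2p'}{p+1}v^{p+1}\Big)d\theta
\]
satisfies $H'=-2\int_{\Sn}v_\rho F$. Integrating from $\rho=s_i^4$ and using $\cE\le C$, we get
\begin{equation}\label{H}
|H(\rho)|\le Cs_i^{-1/2}\quad\mbox{for }|\rho|\le s_i^4.
\end{equation}

We claim that $\rho_+(s_i)-\rho_-(s_i)$ is bounded for each small $\delta$. Suppose that it tends to infinity along a subsequence. Let $a_i$ be the minimum over $[\rho_-,\rho_+]$ of the spherical mean of $v$, attained at $\rho_i$. Since $\cV$ is bounded, $a_i\to0$. By the gradient bound, $|\rho_i-\rho_\pm|\to\infty$. The gradient bound and Proposition \ref{width} also give
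\[
a_i\ge(\log s_i)^{-C}.
\]
Hence $h_i=v(\cdot+\rho_i)/a_i$ is locally bounded, and $Ah_i\to0$ in $L^2_{loc}$. A subsequence converges in $H^2_{loc}$ to a positive solution of $Ah=0$. By B\^ocher's theorem, $h$ is a combination of $e^{\pm\mu\rho}$. It has its minimum $1$ at $\rho=0$, so $h=\cosh\mu\rho$. Therefore $H(\rho_i)/a_i^2\to-\mu^2|\Sn|$, which contradicts \eqref{H}.

Translate $v$ by the $\rho$-coordinate of its maximum point in $\{|\rho|\le s_i^4\}$. A subsequence converges locally to a positive finite energy solution $B$ of $AB=p'B^p$. The region outside $[\rho_-,\rho_+]$ contributes at most $C\delta^{p-1}$ to $\cV$. By the claim, and since $\delta$ is arbitrary, $\cV\to\int B^{p+1}$. Also $\cE-p'\cV=\int\chi^2vF+o(1)\to0$. So $Q_0(s_i)$ tends to the quotient of $B$, which is $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $s_i=-\log(T-t_i)$. By Lemma \ref{unif}, a subsequence of $v^{\omega_i}(s_i)$ converges locally uniformly to a function $v_\infty$, which is either zero or positive. The bound $\sup v\ge c$ gives the last assertion of the theorem. It remains to show that a positive $v_\infty$ is an extremal.

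By Lemma \ref{leaf}(a), $\omega_i=\omega_*+\rho_i\alpha+y_i$ with $|\rho_i|\le Cs_i^3$ and $|y_i|\le e^{-s_i/4}$. Let $v_i=v^{\omega_*+y_i}$. For large $s\le s_i/8$, Lemma \ref{leaf}(c) applies to $v_i$. For $s_i/8\le s\le s_i$, we have $|\rho_i|\le s^4$, and $v_s\le Cv$ gives $v_i(\rho_i,\theta,s)\ge e^{-C_2s}$. So Lemma \ref{energy}(b) yields, for each large fixed $s$ and all large $i$,
\[
Q_{y_i}(s_i)\le(1+e^{-s})Q_{y_i}(s).
\]
At a fixed time, $v^\omega$ depends continuously on $\omega$ in $C^1_{loc}$, by the continuity of the potentials and the derivative bounds in the proof of Lemma \ref{unif}. Hence $Q_{y_i}(s)\to Q_0(s)$. Proposition \ref{one} now gives $\limsup Q_{y_i}(s_i)\le Y$.

By Lemma \ref{leaf}(b), $h_i=\chi v_i(s_i)$ is then a minimizing sequence for the Sobolev quotient. Let $B_i$ be the corresponding extremals. Every extremal has a fixed fraction of its $L^{p+1}$ norm on some slab of unit width. Since $h_i\le C$, the norms of $h_i$ and $B_i$ are bounded. So $B_i(\cdot+\rho_i)\to v_\infty$ in $L^{p+1}_{loc}$. A nonzero local limit of extremals with bounded norms is an extremal. Returning to $u$ gives the theorem.
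\end{proof}

\section{Generic data}\label{s6}

\begin{proof}[Proof of Theorem \ref{thmE}]
Let
\[
\cO=\{f\in\M:N\big((f-k1_{B_k})_+\big)<N(f)\mbox{ for some }k\}.
\]
This set is open by Proposition \ref{norm}. If $g\ge0$ is bounded with compact support, then $(f+g-k1_{B_k})_+\le f$ for large $k$. Hence
\begin{equation}\label{crit}
N(f+g)>N(f)\quad\Longrightarrow\quad f+g\in\cO.
\end{equation}

\emph{Density.} Let $f\ne0$, $\va>0$ and $g_k=\min\{f,k\}1_{B_k}$. Then
\[
N(f+\va g_k)\ge(1+\va)N(g_k)\to(1+\va)N(f).
\]
So $f+\va g_k\in\cO$ for large $k$, and $\|\va g_k\|\le\va\|f\|$.

\emph{Asymptotics.} Let $f\in\cO$ and $t_1=T((f-k1_{B_k})_+)<T$. By Lemma \ref{comp}(c),
\[
U^f(t_1)\le G(k1_{B_k})\le C(1+|x|)^{2-n}.
\]
For $t\ge t_0>t_1$, \eqref{uU} gives the stated bound, and smoothness follows. When $m=m_s$, the theorem of del Pino-S\'aez \cite{dPS} gives the stated convergence for every nonzero continuous datum bounded by $C(1+|x|)^{-n-2}$. We apply it to $u(t_0)$.

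\emph{Periodic data.} Let $D_\ell u_0=u_0$ with $\ell>0$, and let $g$ be as in the theorem. We have $Gg\ge c(1+|x|)^{2-n}\ge c'G\big((u_0)_{[0,\ell]}\big)$. Put $h=\frac1k\sum_{j=1}^kD_{j\ell}g$ and $I=[-k\ell,0]$. Dilating and summing, we get $Gh\ge\frac{c'}kG\big((u_0)_I\big)$.

Every interval of length $(k-1)\ell$ lies in a translate of $I$ by a multiple of $\ell$. So Proposition \ref{loc} gives $N((u_0)_I)\ge N(u_0)-Ce^{-ck}$. By the convexity, dilation invariance and monotonicity of $N$,
\[
N(u_0+g)\ge N(u_0+h)\ge\Big(1+\frac{c'}k\Big)\big(N(u_0)-Ce^{-ck}\big).
\]
For large $k$ the right side exceeds $N(u_0)$. By \eqref{crit}, $u_0+g\in\cO$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BC} Ph. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

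\bibitem{BB} A. Blanchet, M. Bonforte, J. Dolbeault, G. Grillo and J. L. V\'azquez, \emph{Asymptotics of the fast diffusion equation via entropy estimates}, Arch. Ration. Mech. Anal. 191 (2009), 347--385.

\bibitem{BV} M. Bonforte and J. L. V\'azquez, \emph{A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains}, Arch. Ration. Mech. Anal. 218 (2015), 317--362.

\bibitem{Bou} A. Bounemoura, \emph{Ergodization time for linear flows on tori via geometry of numbers}, arXiv:1506.06469.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CDK} B. Choi, P. Daskalopoulos and J. King, \emph{Type II singularities on complete non-compact Yamabe flow}, arXiv:1809.05281.

\bibitem{DKS} P. Daskalopoulos, J. King and N. Sesum, \emph{Extinction profile of complete non-compact solutions to the Yamabe flow}, arXiv:1306.0859.

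\bibitem{DS} P. Daskalopoulos and N. Sesum, \emph{On the extinction profile of solutions to fast diffusion}, J. Reine Angew. Math. 622 (2008), 95--119.

\bibitem{dPS} M. del Pino and M. S\'aez, \emph{On the extinction profile for solutions of $u_t=\Delta u^{(N-2)/(N+2)}$}, Indiana Univ. Math. J. 50 (2001), 611--628.

\bibitem{GP} V. A. Galaktionov and L. A. Peletier, \emph{Asymptotic behaviour near finite-time extinction for the fast diffusion equation}, Arch. Ration. Mech. Anal. 139 (1997), 83--98.

\bibitem{HP} M. A. Herrero and M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

\bibitem{Hsu} S.-Y. Hsu, \emph{Convergence of solutions of the fast diffusion equation to the singular eternal self-similar profiles}, arXiv:2611.39708.

\bibitem{HT} M. Huesmann and D. Trevisan, \emph{A Benamou-Brenier formulation of martingale optimal transport}, arXiv:1707.01493.

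\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992), 217--238.

\bibitem{JX} T. Jin and J. Xiong, \emph{Singular extinction profiles of solutions to some fast diffusion equations}, arXiv:2008.02059.

\bibitem{King} J. R. King, \emph{Self-similar behaviour for the equation of fast nonlinear diffusion}, Phil. Trans. Roy. Soc. London A 343 (1993), 337--375.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I}, Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem{Morris} I. D. Morris, \emph{Prevalent uniqueness in ergodic optimisation}, arXiv:2003.08762.

\bibitem{Pierre} M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal. 6 (1982), 175--187.

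\bibitem{Vaz} J. L. V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford Univ. Press, 2006.

\bibitem{Ye} R. Ye, \emph{Global existence and convergence of Yamabe flow}, J. Differential Geom. 39 (1994), 35--50.

\end{thebibliography}

\end{document}
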